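\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\y}{\mathbb{Y}}
\newcommand{\hy}{\widehat{Y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bs}{\widehat{\mathfrak{s}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\spinc}{$spin^c$\ }
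\newcommand{\Step}[1]{\smallskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}

\title[Monopoles on manifolds with toroidal boundary]{Monopole Floer Homology with Toroidal Boundary\\ as a Limit of Sutured Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{1}

\begin{abstract}
Wang has associated a monopole Floer homology to a 3-manifold $Y$ with toroidal boundary and a closed 2-form $\omega$. We compute this group for every such pair, over the mod 2 Novikov field. In each relative \spinc structure it is the twisted sutured Floer homology of $Y$, for long sutures that approximate the direction of $\omega$ on the boundary. This determines its dependence on the boundary data and recovers $\HFK^-$ for knots in $S^3$ as the direction tends to the meridian. It also shows that, for every $Y$, the group is infinitely generated for some $\omega$. Along the way we extend Wang's (3+1)-dimensional field theory to a larger class of boundary data.
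\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\subsection{Motivations}
Let $Y$ be a compact connected oriented 3-manifold whose boundary $\Sigma=T_1\sqcup\dots\sqcup T_n$ is a non-empty union of tori. Building on the work of Kronheimer--Mrowka \cite{KM} and Meng--Taubes \cite{MT}, Wang \cite{W2} studies the Seiberg--Witten equations on $\hy=Y\cup[0,\infty)_s\times\Sigma$, perturbed by a closed 2-form $\omega$ that equals $\mu+ds\wedge\lambda$ on the end. Here $\Sigma$ is flat, and $\lambda$ and $\mu$ are imaginary harmonic forms with components $\lambda_j,\mu_j$ on $T_j$. He obtains a Floer group $\HM_*(\y,\bs)$ for every relative \spinc structure $\bs$, where $\y$ denotes $Y$ together with all choices. His main theorem makes these groups functorial under strict cobordisms. Two hypotheses are imposed:
\begin{itemize}
\item[(P0)] every $\lambda_j$ is non-zero, and $\lambda_j$ has irrational slope if $\mu_j=0$;
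\item[(P3)] $*_\Sigma\lambda$ extends to a closed 1-form on $Y$.
\end{itemize}

When $0<|\int_{T_j}\mu|<2\pi$ for all $j$, the sequel \cite{W3} shows that the group depends at most on $Y$, $[\omega]$ and $[*_\Sigma\lambda]$, and relates it to the hat version of link Floer homology. The gluing map used there vanishes when $\mu=0$. Yet $\mu=0$ is forced if $\Sigma$ is connected, as it is for a knot complement. Three questions are left open in \cite[\S1]{W2}. How does the group depend on $\omega$ and on the flat metric? Does it recover $\HFK^-$? Is its sum over all $\bs$ finitely generated when $b_1(Y)\geq2$? We answer them by computing $\HM_*(\y,\bs)$ in general.

\subsection{Positive boundary data}
Let $r_j\subset H_1(T_j;\R)$ be the open ray spanned by the constant vector field dual to $i*_\Sigma\lambda_j$. This is the kernel of $\lambda_j$ with an orientation, so it does not depend on the metric. Put $J_0=\{j:\mu_j=0\}$, and consider the condition
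\begin{itemize}
\item[(P3$'$)] some class in $H^1(Y;\R)$ is positive on $r_j$ for all $j\in J_0$.
\end{itemize}
It follows from (P3). Unlike (P3), it is an open condition and does not involve the metric.

\begin{theorem}\label{T:extend}
The construction of $\HM_*(\y,\bs)$ and its functoriality \cite[Theorem 1.5]{W2} remain valid when \textup{(P3)} is replaced by \textup{(P3$'$)}.
\end{theorem}

Condition (P3$'$) is also necessary for the energy inequality behind the construction; see Remark \ref{R:sharp}. From now on $\y$ is any object satisfying (P0) and (P3$'$). Coefficients are taken in the Novikov field $\Lambda$ of series $\sum T^{a_i}$ over $\F$ with $a_i\to+\infty$. Our $T$ is $q^{-1}$ in \cite{W2}.

\subsection{The main theorem}
Given primitive classes $\gamma_j\in H_1(T_j;\Z)$, let $\Gamma_\gamma$ consist of two sutures parallel to $\gamma_j$ on each $T_j$. A relative \spinc structure in the sense of \cite{W2} is represented by a unit vector field that is constant on each $T_j$, and we may take it to point along $\gamma_j$. The boundary vector field used in sutured Floer homology is orthogonal to $\gamma_j$. Rotating one into the other gives an $H_1(Y;\Z)$-equivariant bijection $\iota_\gamma$ between the two kinds of \spinc structures. For $\eta\in H^2(Y;\R)$, write
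\[
\SFH(Y,\gamma,\bs;\eta)
\]
for the sutured Floer homology of $(Y,\Gamma_\gamma)$ in the structure $\iota_\gamma(\bs)$, with coefficients in $\Lambda$ twisted by $\eta$.

Fix $\vartheta\in H^1(Y;\Z)$ that is positive on $r_j$ for $j\in J_0$ and non-zero on every $T_j$. Such a class exists by (P3$'$), since no restriction map $H^1(Y)\to H^1(T_j)$ is zero. Let $U$ be the affine space of tuples $u=(u_j)$ with $u_j\in H_1(T_j;\R)$ and $\vartheta(u_j)=1$. We call $u$ \emph{adapted} to $\y$ if every $u_j$ has irrational slope and $u_j\in r_j$ for $j\in J_0$.

\begin{definition}\label{D:approx}
A sequence of tuples $\gamma^N=(\gamma^N_j)$ of primitive classes \emph{approximates} $u\in U$ if
\begin{enumerate}[label=(\roman*)]
\item $p_N=\vartheta(\gamma_j^N)$ is independent of $j$ and is a positive multiple of $6^N$;
\item $\gamma^N/p_N\to u$;
\item each non-zero element of $H_1(Y;\Z)$ lies in only finitely many of the subgroups $L_N$ generated by the differences $\gamma^N_i-\gamma^N_j$.
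\end{enumerate}
\end{definition}

Every $u$ has such a sequence (Lemma \ref{L:exist}). Condition (iii) is empty when $\Sigma$ is connected.

\begin{theorem}\label{T:main}
Let $u$ be adapted to $\y$, and let $\gamma^N$ approximate $u$. For every relative \spinc structure $\bs$ and all sufficiently large $N$,
\[
\HM_*(\y,\bs)\cong\SFH(Y,\gamma^N,\bs;[i\omega]).
\]
\end{theorem}

\begin{corollary}\label{C:inv}
The isomorphism class of $\HM_*(\y,\bs)$ depends only on $(Y,\bs)$, the kernel of $[\omega]:H_2(Y;\Z)\to i\R$, and the rays $r_j$ with $j\in J_0$. It is a locally constant function of these irrational rays.
\end{corollary}

\subsection{Relations with knot Floer homology}
Let $Y$ be the exterior of a knot $K\subset S^3$, with meridian $\mathsf m$, longitude $\mathsf l$ and Seifert surface $F$. Define $\bs_A$, for $A\in\Z$, by $\langle c_1(\bs_A),[F]\rangle=1-2A$. For irrational $\epsilon$, let $\y_\epsilon$ be any object whose ray is spanned by $\mathsf m+\epsilon\mathsf l$.

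\begin{theorem}\label{T:knot}
For every $A$ there is $\epsilon_0>0$ such that
\[
\HM_*(\y_\epsilon,\bs_A)\cong
\begin{cases}
\HFK^-(K,A)\otimes\Lambda,&0<\epsilon<\epsilon_0,\\
\HFK^-(\overline K,A)\otimes\Lambda,&-\epsilon_0<\epsilon<0,
\end{cases}
\]
where $\overline K$ is the mirror of $K$.
\end{theorem}

This proves the isomorphism proposed in \cite[\S1.1]{W2} in each Alexander grading. The dependence of $\epsilon_0$ on $A$ cannot be removed: for the figure-eight knot, no single $\epsilon$ works in all gradings (Remark \ref{R:eight}).

\subsection{Finiteness}
If $J_0=\emptyset$, then $\HM_*(\y,\bs)$ vanishes for all but finitely many $\bs$ \cite[Theorem 1.3]{W2}. If $b_1(Y)\geq2$, its Euler characteristic always has this property. The groups themselves do not.

\begin{theorem}\label{T:infinite}
Suppose that $[\omega]=0$ and that $r_1,\dots,r_n$ are linearly independent in $H_1(Y;\R)$. Then $\HM_*(\y,\bs)\neq0$ for infinitely many $\bs$. Every $Y$ carries such an object satisfying \textup{(P0)} and \textup{(P3)}.
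\end{theorem}

All isomorphisms above are isomorphisms of vector spaces, one for each $\bs$. We do not compare homological gradings or cobordism maps, and we do not construct a $U$-action.

\subsection{Relations with earlier work}
We close up $Y$ by a Seifert fibered piece whose fibers are too long to carry a vortex. This is modeled on the invariance proof of Colin--Ghiggini--Honda \cite{CGH} for embedded contact homology with irrational boundary slope, and on the closures of Kronheimer--Mrowka \cite{KMs}. Limits of sutured groups were related to minus versions of knot homology by Etnyre--Vela-Vick--Zarev \cite{EVZ} and Li \cite{Li}. Theorem \ref{T:infinite} is suggested by the periodic Floer homology of a twisted cylinder, computed by Hutchings--Sullivan \cite{HS}.

Lemma \ref{L:liouville} extends results of Taubes \cite{T01} and Wang \cite{W1} on flat ends. The energy inequality uses Witten's sign trick for K\"ahler surfaces \cite{Wi}. To control Novikov coefficients we use the barcodes of Usher--Zhang \cite{UZ}.

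\subsection{Organization}
Part \ref{P:compact} proves an energy inequality and a compactness theorem that are uniform in the boundary data, and deduces Theorem \ref{T:extend}. Part \ref{P:deform} replaces $\omega$ by a monotone form and a local coefficient system. Part \ref{P:close} closes up $Y$, identifies the result with sutured Floer homology, and proves the remaining theorems. Readers are assumed to be familiar with \cite{KM,W2}.

\part{Compactness}\label{P:compact}

The goal of this part is to show that solutions of bounded energy are exponentially close to a standard solution away from $Y$, both on $\hy$ and on suitable closed manifolds containing $Y$.

\section{The Vacuum}

\subsection{Conventions}
A \emph{datum} $D$ is a metric and a closed 2-form on $\hy$, of the above shape on the end, with all $\lambda_j\neq0$. Rational slopes are allowed. For a configuration $x=(B,\Psi)$ we use the real forms
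\[
w=i\omega,\qquad f=\tfrac i2F_{B^t},\qquad \varphi=i\rho^{-1}(\Psi\Psi^*)_0 .
\]
The form $f$ represents $\pi c_1$, and the gradient of the Chern--Simons--Dirac functional $\CL$ becomes
\[
G=(*f+\varphi-*w,\ D_B\Psi).
\]
The periods of $\CL$ are given, up to a universal factor, by the \emph{period class} $\pi c_1-[w]$. The \emph{energy} $E(z)$ of a homotopy class of paths $z$ is twice the drop of the functional along it.

A \emph{vacuum region} is a Riemannian 3-manifold with a parallel unit vector field $v$ and a locally constant function $m>0$. Let $K$ be the Gauss curvature of the leaves of $v^\perp$, and put
\[
\xi=mv^\flat,\qquad f_*=\tfrac12K*v^\flat,\qquad w=*\xi+f_* .
\]
Spinors split as $\Psi=(\alpha,\beta)$ along the $\pm i$ eigenspaces of $\rho(v)$. This splitting is parallel for every \spinc connection. The \spinc structure $\s_v$ of $v$ carries a solution $x_*$, the \emph{vacuum}, with curvature $f_*$ and parallel spinor $\Psi_*=(\sqrt{2m},0)$.

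The end of $\hy$ is a flat vacuum region with $\xi=*w$, and $x_*$ is the asymptotic value prescribed in \cite{W2}. On $T_j$ the field $v$ spans $r_j$ if $\mu_j=0$, and $ds(v)\neq0$ otherwise. So (P0) says that $v$ has no closed orbit.

Set $f_*=0$ and $\xi=*w$ on $Y$, and define
\[
e=|f-f_*|^2+|\nabla_B\Psi|^2+|\varphi-\xi|^2,\qquad \E=\int e .
\]
On a vacuum region, $|\varphi|=\frac12|\Psi|^2$ and $\varphi(v)=\frac12(|\alpha|^2-|\beta|^2)$. Hence
\begin{equation}\label{E:pot}
|\varphi-\xi|^2=(\tfrac12|\Psi|^2-m)^2+2m|\beta|^2 .
\end{equation}
For a cut-off function $\chi$, the Weitzenb\"ock formula gives
\begin{equation}\label{E:weitz}
\int\chi|G|^2=\int\chi\,(e+K|\beta|^2)-2\int\chi\,(f-f_*)\wedge\xi+O(\Err),
\end{equation}
where $\Err=\int|d\chi||\Psi||\nabla_B\Psi|$. On $Y$, the term $K|\beta|^2$ is to be read as $\frac14\mathrm{scal}\,|\Psi|^2$.

For a solution on a cylinder we put $\tilde e=e+|\dot x|^2$, where $\dot x$ is the gauge-covariant time derivative. We use the local compactness theorem \cite[Section 5]{KM} freely: a bound on $\int\tilde e$ over a ball gives $C^\infty$ bounds modulo gauge on a smaller ball.

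\subsection{The linear estimate}
The next computation is the case of a parallel spinor in \cite[Lemma 3.11]{KM97}. Let $H$ be the extended Hessian at $x_*$, and let $Q_*=\partial_t+H$. The first component of $Q_*$ is the gauge fixing condition. The other components form the linearization $L_*$ of the 4-dimensional equations.

\begin{lemma}\label{L:gap}
Let $V=(c,b,\psi)$ be compactly supported on $\R$ times a vacuum region. Then $\|Q_*V\|^2=\|Q_*^*V\|^2\geq2m\|V\|^2$. If the first component of $\psi$ is real, then also $\|L_*V\|^2\geq2m\|V\|^2$.
\end{lemma}

\begin{proof}
Write $H=H_0+H_1$, where $H_0(c,b,\psi)=(-d^*b,\,-dc+*db,\,D\psi)$. The operator $H_1$ is the symmetric off-diagonal bundle map that sends $(c,b)$ to $(c+\rho(b))\Psi_*$, and $H_1^2=2m$. Since $\Psi_*$ is parallel,
\[
D\big((c+\rho(b))\Psi_*\big)=\big(d^*b+\rho(dc-*db)\big)\Psi_* .
\]
This identity and its adjoint say that $H_0H_1+H_1H_0=0$. Therefore
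\[
\|(\pm\partial_t+H)V\|^2=\|(\partial_t+H_0)V\|^2+2m\|V\|^2 .
\]
Under the reality condition, $Q_*V$ and $(\partial_t+H_0)V$ have the same first component. Subtracting its squared norm gives the second claim.
\end{proof}

\subsection{Entire solutions}
A \emph{model} is a complete, connected, non-compact vacuum region of bounded geometry such that $K\geq-m/2$ and $v^\perp$ has no compact leaf. The cylinder $\R_s\times T_j$ is a model, because $\lambda_j\neq0$.

\begin{lemma}\label{L:liouville}
Let $P$ be a model.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A solution on $\R\times P$ with $\tilde e\to0$ at infinity is the vacuum.
\item A solution on $P$ with $\E<\infty$ is the vacuum, or else $\E\geq4\pi\int_c\xi$ for some closed orbit $c$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b), local compactness gives $e\to0$ at infinity, and we regard the solution as time-independent. In both cases the $\beta$-component of the Weitzenb\"ock formula reads
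\[
\tfrac12\Delta|\beta|^2+|\nabla\beta|^2+(\tfrac12|\Psi|^2+m+K)|\beta|^2=0,\qquad\Delta=d^*d .
\]
So $\beta=0$ by \eqref{E:pot} and the maximum principle. The manifold $\R\times P$ is K\"ahler, with $\partial_t$ and $v$ spanning a complex line. The equations now say that $\alpha$ is a holomorphic section of a holomorphic line bundle. Let $\mathcal Z$ be its zero divisor, and put $y=\log(|\alpha|^2/2m)$. Then $y\to0$ at infinity, and
\begin{equation}\label{E:KW}
\Delta y=2m(1-e^y)-4\pi\delta_{\mathcal Z}.
\end{equation}
If $\mathcal Z$ is empty, the maximum principle gives $y=0$. Then $\alpha$ is parallel and the solution is the vacuum.

In case (a), $\mathcal Z$ is compact. The pluriharmonic function $t$ is constant on each of its components, so each component is a compact leaf of $v^\perp$. Thus $\mathcal Z$ is empty.

In case (b), $\mathcal Z$ is $\R$ times a finite union of closed orbits with positive multiplicities. Let $\ell$ be their total length, counted with multiplicity. We have $e=me^y|dy|^2+2m^2(1-e^y)^2$. Pairing \eqref{E:KW} with $1-e^y$ gives $\E=4\pi m\ell$. There is no boundary term, since $dy$ and $1-e^y$ are square integrable near infinity.
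\end{proof}

\section{The Energy Inequality}\label{S:energy}

\begin{proposition}\label{P:energy}
Consider a compact family of data satisfying \textup{(P3$'$)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\bs$ there is $C$ such that every configuration, for every member of the family, satisfies
\begin{equation}\label{E:coercive}
\E\leq C(1+\|G\|^2).
\end{equation}
\item For each $C'$, only finitely many $\bs$ carry a configuration with $\E\leq C'$ for some member of the family.
\end{enumerate}
\end{proposition}

\begin{proof}
By density we may assume that $x=x_*$ outside a compact set. Let $\chi(s)$ vanish on $Y$ and equal $1$ for $s\geq1$. On a compact set $\E$ controls $\int|\Psi|^4$. So for every $\varepsilon>0$, the term $\Err$ and the integrals of $|f|$ and $|\Psi|^2$ over $\{s\leq1\}$ are at most $\varepsilon\E+C_\varepsilon$. We call such terms \emph{negligible}. Steps 1 and 2 take place on one component of the end.

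\Step1 The spinor component $\alpha$ is a section of a line bundle with curvature $-if$, so
\[
d\im(\bar\alpha\nabla\alpha)=\im(\overline{\nabla\alpha}\wedge\nabla\alpha)-|\alpha|^2f .
\]
For a parallel 1-form $\kappa$, it follows that
\begin{equation}\label{E:flux}
2m\int\chi f\wedge\kappa=\int\chi\Big((2m-|\alpha|^2)f+\im(\overline{\nabla\alpha}\wedge\nabla\alpha)\Big)\wedge\kappa+O(\Err).
\end{equation}
The integrand on the right is $O(e)$. Apply this to closed 1-forms on $\hy$ that are parallel on the end and span $H^1(Y;\R)$. We find that $c_1(\bs)\in H^2(Y,\Sigma;\R)$ is bounded by a multiple of $1+\E$, which proves (b).

\Step2 By \eqref{E:pot}, the right side of \eqref{E:weitz} is unchanged under $\beta\mapsto-\beta$, up to $O(\Err)$. The average of $G(B,\alpha,\beta)$ and $G(B,\alpha,-\beta)$ is
\[
\big(*f+\varphi(v)v^\flat-\xi,\ D_B(\alpha,0)\big).
\]
Its squared norm is at least $|\iota_vf|^2+|\nabla_v\alpha|^2$. Hence
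\[
\int\chi\,(|\iota_vf|^2+|\nabla_v\alpha|^2)\leq\int\chi|G|^2+O(\Err).
\]
If $\kappa(v)=0$, each term of the integrand in \eqref{E:flux} contains $\iota_vf$ or $\nabla_v\alpha$ as a factor. In that case
\begin{equation}\label{E:transverse}
\Big|\int\chi f\wedge\kappa\Big|\leq\varepsilon\int\chi e+C_\varepsilon\Big(\int\chi|G|^2+\Err\Big).
\end{equation}

\Step3 Represent the class in (P3$'$) by a closed form $\vartheta$ that is pulled back from a constant form on $\Sigma$ along the end. On the $j$-th end we can write
\[
\vartheta=c_j\xi+c_j'ds+\kappa_j,\qquad c_j>0,\quad\kappa_j(v)=0 .
\]
For $j\in J_0$ this holds with $c_j'=0$, because $\vartheta(v)>0$. For other $j$ it holds because $ds(v)\neq0$. Since $f$ has degree zero on $T_j$, we have $\int\chi f\wedge ds=0$. Multiply \eqref{E:weitz} on the $j$-th end by $c_j$, apply \eqref{E:transverse}, and sum over $j$. This gives
\begin{equation}\label{E:end}
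\int\chi e\leq C_1\Big(\int\chi|G|^2+\Big|\int\chi f\wedge\vartheta\Big|+\Err\Big).
\end{equation}
The integral $\int_{\hy}f\wedge\vartheta$ depends only on $\bs$, so $\int\chi f\wedge\vartheta$ is negligible. Finally, \eqref{E:weitz} for $1-\chi$ bounds $\int(1-\chi)e$ by $\|G\|^2$ plus negligible terms. Adding the two estimates proves \eqref{E:coercive}. The same $\vartheta$ and $c_j'$ work for nearby data, so the constant is uniform on compact families.
\end{proof}

\begin{remark}\label{R:sharp}
If (P3$'$) fails, a non-trivial non-negative combination of the rays $r_j$, $j\in J_0$, vanishes in $H_1(Y;\R)$. Insert into these ends slabs on which $\Psi=0$ and $f=w$, with lengths chosen so that their contributions to $c_1$ cancel. As the lengths grow, $\|G\|$ stays bounded and $\E\to\infty$ within a fixed $\bs$. So \eqref{E:coercive} fails.
\end{remark}

\section{Uniform Decay}

\subsection{Statements}
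Fix $\bs$ from now on. A compact family of data is \emph{confining} if \eqref{E:coercive} holds on it with a constant $C$ such that $\int_c\xi>C$ for every closed orbit $c$ on the end of any member. By Proposition \ref{P:energy}, a compact family satisfying (P0) and (P3$'$) is confining. We identify the configuration spaces in a family by rotating and rescaling spinors so that their vacua agree.

We perturb $\CL$ by sums $h$ of cylinder functions supported in $Y$, as in \cite[\S8]{W2}. We enlarge the norm on the space of perturbations so that it dominates $\sup|h|$. We also read the holonomy coordinate of each cylinder function modulo $2\pi$. Then $h$ is invariant under all gauge transformations of $Y$, and makes sense on any manifold containing $Y$. This does not affect the transversality proof in \cite[\S16]{W2}. Indeed, unique continuation \cite[\S15]{W2} extends a gauge equivalence between two solutions from a slice $\{t\}\times Y$ to the whole cylinder. The extension tends to $1$ along the end, because both spinors tend to $\Psi_*$.

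Perturbations will be so small that $G_h=G+\grad h$ satisfies
\begin{equation}\label{E:3C}
\E\leq3C(1+\|G_h\|^2).
\end{equation}
This is possible since $\|\grad h\|\leq\mathrm{const}\cdot\|h\|(1+\|\Psi\|_{L^2(Y)})$.

\begin{definition}\label{D:conv}
Let $D$ be confining with constant $C$. A sequence $M_k$ \emph{converges to} $D$ in either of the following cases.
\begin{enumerate}[label=(\Roman*)]
\item $M_k=(\hy,D_k)$, where $D_k\to D$ within a confining family.
\item $M_k$ is a closed manifold with a closed 2-form, which contains the part $\{s\leq R_k\}$ of $(\hy,D)$, where $R_k\to\infty$. The complement $M_k\setminus Y$ is a vacuum region, and the \spinc structure is $\bs\cup\s_v$. Moreover:
\begin{itemize}
\item the $M_k$ have uniformly bounded geometry and uniformly linear volume growth, and \eqref{E:coercive} holds on each of them;
\item every pointed limit along points diverging from $Y$ is a model whose closed orbits satisfy $\int_c\xi>C$;
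\item no $\bs'\neq\bs$ with $\bs'\cup\s_v=\bs\cup\s_v$ carries a configuration on $\hy$ with $\E\leq3C$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{proposition}\label{P:decay}
Let $M_k$ converge to $D$. Let $x_k$ be solutions on $\R\times M_k$, for small and possibly time-dependent perturbations, with $\int_\R\|G_h\|^2dt$ uniformly bounded. There are $S,\zeta>0$ and constants $C_l$ with the following property for large $k$. At distance $d\geq S$ from $Y$ we have $\alpha\neq0$, and in the gauge where $\alpha>0$,
\[
|\nabla^l(x_k-x_*)|\leq C_le^{-\zeta d}\qquad\text{for all }l\geq0 .
\]
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{P:decay}]
\Step1 We show that $\tilde e\to0$ along any sequence of points $(t_k,y_k)$ with $k\to\infty$ and $y_k$ diverging from $Y$. Translate so that $t_k=0$. After passing to a subsequence, the measures $\|G_h(x_k)\|^2dt$ converge weakly to a finite measure $\nu$. By \eqref{E:3C}, we may also assume that $x_k$ converges near $(0,y_k)$ to a solution $x$ on $\R\times P$, where $P$ is a model. For compact intervals $I$,
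\[
\int_{I\times P}e\leq3C(|I|+\nu(I)),\qquad\int_{I\times P}|\dot x|^2\leq\nu(I).
\]
So $\tilde e(x)\to0$ at infinity of $I\times P$. Now take a pointed limit of $x$ along points with $|t|\to\infty$. It is a time-independent solution on a model, with $\E\leq3C$. All closed orbits there have $4\pi\int_c\xi>3C$, so this limit is the vacuum by Lemma \ref{L:liouville}(b). Therefore $\tilde e(x)\to0$ at infinity of $\R\times P$, and $x$ is the vacuum by Lemma \ref{L:liouville}(a).

\Step2 Choose $S$ so that $\tilde e$ is small where $d\geq S-1$, for all large $k$. There $\alpha\neq0$. In the gauge $\alpha>0$, the difference $V=x_k-x_*$ satisfies $|V|^2\leq\mathrm{const}\cdot\tilde e$ and $|L_*V|\leq\mathrm{const}\cdot|V|^2$, and all its derivatives are bounded.

Let $\chi$ cut off to the region $d\geq S$, and let $\varrho$ be the distance from a given point. Apply Lemma \ref{L:gap} to $\chi e^{-\varepsilon\varrho}V$, which is allowed because volumes grow polynomially. If $\varepsilon$ and $\sup|V|$ are small, the terms containing them can be absorbed. We obtain
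\[
\int\chi^2e^{-2\varepsilon\varrho}|V|^2\leq\mathrm{const}\cdot\int|d\chi|^2e^{-2\varepsilon\varrho}.
\]
The right side decays exponentially in the distance from the given point to $Y$. Interpolating with the bounds on higher derivatives completes the proof.
\end{proof}

Combine Proposition \ref{P:decay} with the interior compactness argument of \cite[\S9]{W2}. A subsequence of $x_k$ then converges on finite time intervals, with uniformly exponential tails, to a solution on $\R\times\hy$. In case (II), the gauge $\alpha>0$ places the limit in a structure $\bs'$ with $\bs'\cup\s_v=\bs\cup\s_v$. For critical points, and hence for trajectories between them, \eqref{E:3C} and Definition \ref{D:conv} force $\bs'=\bs$.

For a constant sequence $M_k=(\hy,D)$, these are the compactness and decay theorems of \cite[\S\S6, 9]{W2}. The construction in \cite{W2} uses irrationality and (P3) only to prove those theorems. Its linear theory, transversality and orientations need only $\lambda_j\neq0$. So the Floer complex, and the continuation maps for a change of small perturbation, are defined for every confining datum.

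\begin{proof}[Proof of Theorem \ref{T:extend}]
The groups have just been constructed. For the maps it remains to prove compactness on a strict cobordism $\widehat X:\hy_1\to\hy_2$. We first bound $\int_{\widehat X}\tilde e$ in terms of the topological energy.

Split the analytic energy of \cite[\S5]{W2} using the function $\chi(s)$ of Section \ref{S:energy}. Up to negligible terms, it equals $\int(1-\chi)\tilde e+\int\chi(|\dot x|^2+|G|^2)$. Apply \eqref{E:end} on each time slice of the end, with the form $\vartheta$ of $Y_1$. The argument at the end of \cite[\S3.2]{W2}, with $\vartheta$ in place of $*_\Sigma\lambda$, extends $dt\wedge\vartheta$ to a closed 2-form on $\widehat X$ that restricts to zero on $\hy_1\cup\hy_2$. Its pairing with the curvature is topological. So the integral over $t$ of the flux $\int\chi f\wedge\vartheta$ is negligible. Step 3 of Proposition \ref{P:energy} is linear in this flux, so this gives the bound.

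The proof of Proposition \ref{P:decay} now applies on the planar end, where the equations are unperturbed and $v$ has no closed orbit.
\end{proof}

\part{Deforming the Boundary Data}\label{P:deform}

We first show that the part of the Floer differential below a given energy is stable under convergence. This settles the monotone case. With Novikov coefficients a further argument is needed, because the energy of a cancellation might escape to infinity during a deformation.

\section{Stability of the Floer Complex}

\begin{proposition}\label{P:stable}
Let $M_k$ converge to $D$. Let $h$ be admissible for $D$, and let $h_k\to h$ be admissible for $M_k$. The following hold for large $k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The critical points on $M_k$ correspond bijectively to those on $\hy$.
\item Each class of paths $z$ between critical points on $\hy$ determines a class $z_k$ on $M_k$ of the same index, and $E(z_k)\to E(z)$.
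\item Let $E_0$ not be the energy of an index one trajectory on $\hy$. Then the unparametrized index one trajectories of energy at most $E_0$ correspond bijectively, compatibly with $z\mapsto z_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (I) the configuration spaces are already identified. In case (II) we transplant a configuration $x$ to $M_k$ by cutting off $x-x_*$ near $s=R_k/2$ and extending by the vacuum. The sequence has uniform Sobolev constants. It also has local slices of uniform size, since the operators $\Delta+|\Psi|^2$ are uniformly invertible near these configurations.

\Step1 Let $x$ be a path between critical points that decays exponentially in $s$. Let $Q$ be its gauge-fixed linearized operator, and $Q_k$ that of its transplant. We claim that $Q_k$ has the index of $Q$, and has a uniformly bounded right inverse if $Q$ is surjective.

In case (I), $Q_k\to Q$ in norm. In case (II), let $P_k$ be the vacuum region obtained from $M_k\setminus Y$ by attaching half-infinite cylinders. We use the rotation argument of Mrowka recorded in \cite[Appendix A]{W2}, with an angle that passes from $0$ to $\pi/2$ over $R_k/2\leq s\leq R_k$. It conjugates
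\[
Q_k\oplus Q_*(\R\times\Sigma)\qquad\text{to}\qquad Q\oplus Q_*(P_k),
\]
up to an error whose norm tends to zero. The vacuum operators are uniformly invertible by Lemma \ref{L:gap}, and the claim follows. The same argument applies to extended Hessians.

\Step2 The transplant of a critical point $\fa$ solves the equations up to an error tending to zero. By Step 1 and the inverse function theorem, there is exactly one critical point $\fa_k$ in a ball of fixed radius around it, and its distance from the center tends to zero. By compactness, every critical point lies in one of these balls when $k$ is large. This proves (a). For (b), transplant a path and add short segments at its ends.

\Step3 There are finitely many index one trajectories $x$ on $\hy$ of energy at most $E_0$. Transplant each one, and add the corrections from Step 2 near $t=\pm\infty$ using cut-off functions. The resulting error tends to zero in every Sobolev norm on $\R\times M_k$, since $x$ converges exponentially in time. Step 1 gives a nearby trajectory $x_k$.

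Conversely, let $y_k$ be index one trajectories of energy at most $E_0$. A subsequence converges to a broken trajectory on $\hy$. The limit has index one by (b), so by admissibility it is a single trajectory $x$. After a translation and a gauge transformation, $y_k-x_k$ tends to zero on unit time intervals, uniformly in the interval.

The operator $\Delta+|\Psi|^2$ on the cylinder is uniformly invertible in these uniformly local norms as well as in Sobolev norms. So we may arrange that $V_k=y_k-x_k$ is in Coulomb gauge, lies in $L^2_1$, and tends to zero in the uniformly local norms. Fix a compactly supported linear functional that is non-zero on the line $\ker Q$. A further small translation makes it vanish on $V_k$. Then Step 1 and the equations give
\[
\|V_k\|_{L^2_1}\leq\mathrm{const}\cdot\|Q_{x_k}V_k\|_{L^2}\leq o(1)\|V_k\|_{L^2_1}.
\]
Hence $y_k=x_k$ for large $k$, which proves (c).
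\end{proof}

A datum is \emph{monotone} if $[w]=\sigma\pi c_1(\bs)$ in $H^2(Y;\R)$ for some $\sigma$, and \emph{balanced} if one can take $\sigma=1$. Loops in the quotient configuration space are classified by $H^1(Y,\Sigma;\Z)=H_2(Y;\Z)$, and their index is the pairing with $c_1$ \cite[\S13]{W2}. In the monotone case, the energy of a path therefore depends only on its index and endpoints. So for a monotone confining datum there are finitely many index one trajectories. Given $\eta\in H^2(Y;\R)$, we weight them by the local system with holonomy $T^\eta$ instead of by energy. Denote the homology by $\HM_*(D,\bs;\eta)$.

\begin{corollary}\label{C:monotone}
The dimension of $\HM_*(D,\bs;\eta)$ is constant on connected confining families of monotone data. It depends on $\eta$ only through its kernel in $H_2(Y;\Z)$, and it is unchanged by adding a multiple of $c_1(\bs)$ to $\eta$.
\end{corollary}

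\begin{proof}
The energies of index one trajectories are locally uniformly bounded by Proposition \ref{P:stable}(b). So (c) identifies the complexes of nearby data. The rank of the differential can be computed over the fraction field of $\F[H_2(Y;\Z)/\ker\eta]$. Adding a multiple of the index to the weights multiplies the differential by a unit.
\end{proof}

\section{Novikov Coefficients}

\subsection{Statements}

\begin{proposition}\label{P:novikov}
Let $D_\tau$, $0\leq\tau\leq1$, be a smooth confining family with period classes $\kappa(\tau)c$, for a fixed class $c$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\kappa\equiv1$, then $\HM_*(D_1,\bs)\cong\HM_*(D_0,\bs)$.
\item If $\kappa(\tau)=\tau$, then $\HM_*(D_1,\bs)\cong\HM_*(D_0,\bs;c)$.
\end{enumerate}
\end{proposition}

We apply this to a standard family of monotone data. Represent $\vartheta$ by a closed form that is constant on the collar $[-2,0]\times\Sigma$ and on the end. For $u\in U$, give $T_j$ the flat metric of area one in which $\vartheta$ has length one and is dual to $u_j$. Extend it over $Y$, smoothly in $u$ and as a product on the collar. Let $f_0$ be the curvature form of a reference connection for $\bs$, supported in $Y$. Let $\chi_1(s)$ vanish for $s\leq-3/2$ and equal $1$ for $s\geq-1$. Define $D(u)$ by
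\begin{equation}\label{E:Du}
w=\sigma f_0+\chi_1*\vartheta,
\end{equation}
where $\sigma<0$ is a universal constant chosen in Section \ref{S:closure}. The second summand is exact. So $D(u)$ is monotone and satisfies (P3), and on its end $m=1$, $\xi=\vartheta$ and $v=u_j$.

\begin{corollary}\label{C:reduce}
If $u$ is adapted to $\y$, then $\HM_*(\y,\bs)\cong\HM_*(D(u),\bs;[i\omega])$.
\end{corollary}

\begin{proof}
Keeping $[\omega]$ fixed, deform the metric and $\lambda$ to those of $D(u)$. For $j\in J_0$ this only rescales $\lambda_j$. For other $j$ we use any path of non-zero classes. Conditions (P0) and (P3$'$) persist, so Proposition \ref{P:novikov}(a) applies.

Next join the 2-form linearly to a balanced one with the same $\lambda$, and apply (b) with $c=\pi c_1-[i\omega]$. Finally join it linearly to \eqref{E:Du}, and apply Corollary \ref{C:monotone}. The last two paths are confining, because all slopes are irrational and $\vartheta$ is positive on all rays.
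\end{proof}

\subsection{Bars}
Let $\Lambda_0\subset\Lambda$ be the ring of series with non-negative exponents. For admissible $h$, the Floer complex $\mathcal C$ of $(D,h)$ is defined over $\Lambda_0$. It is a direct sum of copies of $\Lambda_0$ and of complexes $T^b:\Lambda_0\to\Lambda_0$. List $\infty$ once for each summand of the first kind, and $b$ twice for each summand of the second kind. Order the list and pad it with zeros to obtain the \emph{bars} $b_1\geq b_2\geq\cdots$. Then
\[
H(\mathcal C/T^{E_0}\mathcal C)\cong\bigoplus_i\Lambda_0/T^{\min(b_i,E_0)},
\]
and $\dim\HM_*(D,\bs)$ is the number of infinite bars.

Suppose that two complexes are related, modulo $T^{E_0}$, by chain maps whose compositions are homotopic to $T^\varepsilon$. Then $T^\varepsilon$ times either homology is a subquotient of the other. So the numbers $\min(b_i,E_0)$ for the two complexes differ by at most $\varepsilon$.

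Continuation solutions for the linear interpolation between $h$ and $h'$ have topological energy at least $-2\sup|h-h'|$, up to an arbitrarily small error from transversality perturbations. The chain homotopies satisfy twice this bound. Therefore
\begin{equation}\label{E:lip}
b_i(D,h)\leq b_i(D,h')+4\sup|h-h'|.
\end{equation}
Admissible perturbations are dense, so \eqref{E:lip} extends the definition of $b_i(D,h)\in[0,\infty]$ to all small $h$.

\begin{lemma}\label{L:spectral}
If all critical points of $\CL+h$ are non-degenerate, then every finite non-zero bar equals $E(z)$ for some class of paths $z$ between critical points.
\end{lemma}

\begin{proof}
Suppose first that $h$ is admissible. All exponents in the $(\fa,\fb)$ entry of the differential are energies of paths from $\fa$ to $\fb$. Gaussian elimination with a pivot of least valuation preserves this property. The valuations of the pivots are the finite bars.

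In general, the proof in \cite[\S16.2]{W2} gives admissible $h_k\to h$ with the same critical points and critical values. Consider continuation solutions between $h_k$ and $h_l$, or solutions defining the chain homotopies, whose topological energy is negative. Their analytic energy tends to zero as $k,l\to\infty$. By compactness, they then stay near a single critical point for all time. Such a solution has topological energy zero, a contradiction. So for large $k$ and $l$ the complexes are homotopy equivalent over $\Lambda_0$, and $b_i(D,h_k)$ is eventually constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:novikov}]
\Step1 We choose $h$ so that $\CL_\tau+h$ has a degenerate critical point for only countably many $\tau$. Cylinder functions separate the vectors in the kernel of a Hessian \cite[\S16.1]{W2}. Functions of finitely many of them therefore realize any first and second derivatives along that kernel. It follows that the triples $(\tau,h,\fa)$, with $\fa$ critical and with kernel of dimension $l\geq1$, form a Banach manifold. Its projection to the space of perturbations is Fredholm of index $1-l(l+1)/2\leq0$. Take $h$ to be a common regular value, and put $b_i(\tau)=b_i(D_\tau,h)$.

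\Step2 We show that $b_i$ is continuous, with values in $[0,\infty]$, wherever $\kappa>0$. Let $\tau_k\to\tau$. By \eqref{E:lip}, we may replace $h$ by a perturbation admissible at $\tau$, and use admissible perturbations converging to it at $\tau_k$. By Proposition \ref{P:stable}, the trajectories below any generic energy $E_0$ then correspond. The energies of paths from $\fa$ to $\fb$ are related by
\[
E(z_k)=\frac{\kappa(\tau_k)}{\kappa(\tau)}E(z)+\delta_k(\fa)-\delta_k(\fb),\qquad\delta_k\to0 .
\]
Rescale the exponents by the first factor. The diagonal maps $\fa\mapsto T^{\varepsilon\pm\delta_k(\fa)}\fa$ are then chain maps modulo $T^{E_0-1}$ for large $k$, with composition $T^{2\varepsilon}$. Continuity follows.

\Step3 Let $I=[\tau_0,1]$ be an interval on which $\kappa>0$. Outside a countable closed subset of $I$, the critical points form smooth branches. Along them, the derivative of $E(z)/\kappa$ is the difference of the values of
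\[
2\,\partial_\tau\big((\CL_\tau+h)/\kappa\big)
\]
at the ends of $z$. This function is gauge invariant, since the periods of $\CL_\tau/\kappa$ are constant. The critical points for all $\tau\in[0,1]$ form a compact set modulo gauge. So the derivative is bounded by $C_2\kappa^{-2}$, with $C_2$ independent of $z$ and $\tau_0$.

By Lemma \ref{L:spectral}, the set where $b_i<\infty$ is, up to a countable set, a countable disjoint union of Borel sets, on each of which $b_i/\kappa$ agrees with one function $E(z)/\kappa$ or with zero. Hence the finite values of $b_i/\kappa$ on $I$ form a set of measure at most $C_2\int_I\kappa^{-2}$. By Step 2, the set of all its values is an interval in $[0,\infty]$. So either $b_i\equiv\infty$ on $I$, or $b_i$ is finite on $I$ and
\begin{equation}\label{E:barbound}
b_i(\tau_0)/\kappa(\tau_0)\leq b_i(1)+C_2\int_{\tau_0}^1\kappa^{-2}d\tau .
\end{equation}
The number of infinite bars is therefore constant on $I$. This proves (a).

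\Step4 In case (b), \eqref{E:barbound} gives $b_i(\tau)\leq b_i(1)+C_2$. By \eqref{E:lip}, the finite bars are uniformly bounded for all $\tau>0$ and all small perturbations.

Take an admissible perturbation at $\tau=0$, and admissible perturbations converging to it at parameters $\tau_k\to0$. Let $\partial_k$ be the differential at $\tau_k$. Let $\partial_k'$ count the finitely many index one trajectories at $\tau=0$, with weights $T^{E(z_k)}$. After a diagonal change of basis, $\partial_k'$ is the differential twisted by a non-zero multiple of $c$. So it computes $\HM_*(D_0,\bs;c)$.

The entries of $\partial_k'$ are finite sums with bounded exponents. Its non-zero minors thus have bounded valuation, so its finite bars are bounded too. Choose $E_0$ larger than both bounds. By Proposition \ref{P:stable}, $\partial_k\equiv\partial_k'$ modulo $T^{E_0}$ for large $k$. The two complexes then have the same number of infinite bars, which proves (b).
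\end{proof}

\part{Sutured Floer Homology}\label{P:close}

The main result of this part computes the monotone groups at long rational slopes.

\begin{proposition}\label{P:rational}
Let $\gamma^N$ approximate any $u\in U$. For large $N$, the datum $D(\gamma^N/p_N)$ is confining, and for every $\eta\in H^2(Y;\R)$,
\[
\HM_*(D(\gamma^N/p_N),\bs;\eta)\cong\SFH(Y,\gamma^N,\bs;\eta).
\]
\end{proposition}

Both sides are computed by finite complexes over $\F[H_2(Y;\Z)]$. Their dimensions do not change if $\eta$ is replaced by a generic integral class vanishing on $\ker\eta$. So we may assume that $\eta$ is integral, and we may replace it by a multiple. We will identify both sides with the Floer homology of one closed manifold. We write $\gamma$ and $p$ for $\gamma^N$ and $p_N$.

\section{Closing Up}\label{S:closure}

\subsection{The cap}
We construct a connected Seifert fibered manifold $W$ with $\partial W=-\Sigma$ and fiber $\gamma_j$ on $T_j$, over which $\vartheta$ extends.

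Start with $S^1$ times a planar surface. Glue $n$ of its boundary tori to $\Sigma$, matching $S^1$ with $\gamma_j$. Fill each remaining torus so that its base curve $c$ satisfies $o\,c=\pm[S^1]$, where $o=p/2^N$ or $o=p/3^N$. An extension of $\vartheta$ takes the value $\pm2^N$ or $\pm3^N$ on such a curve. The only obstruction to extending is that the values on all boundary curves of the planar surface must sum to zero. Since $2^N$ and $3^N$ are coprime, this can be arranged by choosing the number of fillings of each kind. We make sure that both orders $o$ occur. Finally, we add $k\geq1$ handles to the base and extend $\vartheta$ by zero on them. Call the result $W_k$, and put $Z_k=Y\cup W_k$.

\begin{lemma}\label{L:kernel}
The kernel of $H_1(Y;\Z)\to H_1(Z_k;\Z)$ is $L_N$.
\end{lemma}

\begin{proof}
The kernel is the image of $H_2(Z_k,Y)=H^1(W_k)$. An integral class on $W_k$ evaluates on the regular fiber to a common multiple of $p/2^N$ and $p/3^N$, hence to a multiple of $p$. It is therefore a multiple of $\vartheta$ plus a class pulled back from the base. The class $\vartheta$ contributes zero, because it extends over $Z_k$. Classes from the base are dual to vertical tori and annuli, and these contribute $L_N$.
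\end{proof}

\subsection{The geometry}
Fix, once and for all, a twice-holed torus with isometric cylindrical ends and with $K\geq-1/2$. Let $A_0$ be its area. Choose the constant $\sigma<0$ in \eqref{E:Du} so that $2\pi(1-\sigma)>A_0$.

Represent $\vartheta$ on $W_k$ by a closed form that is invariant under the circle action and standard near the boundary. Give $W_k$ the metric $\vartheta^2+g_k$, where $g_k$ is an orbifold metric on the base with $K\geq-1/2$. This is a vacuum region with $m=1$ and $\xi=\vartheta$. We take the base to consist of
\begin{itemize}
\item flat necks of length $R_k$, continuing the end of $D(\gamma/p)$;
\item a core containing the cone points, independent of $k$;
\item a chain of $k$ copies of the fixed twice-holed torus, closed off by a disk.
\end{itemize}
To obtain the core, scale up any metric with cylindrical boundary, and adjust the lengths of its boundary circles by slowly varying surfaces of revolution.

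Give $Z_k$ the structure $\s_k=\bs\cup\s_v$. Extend \eqref{E:Du} by $w=*\vartheta+f_*$ over $W_k$. The form $f_{\mathrm{ref}}$ equal to $f_0$ on $Y$ and to $f_*$ on $W_k$ represents $\pi c_1(\s_k)$. The difference $w-\sigma f_{\mathrm{ref}}$ is pulled back from the compactly supported form
\[
\big(\chi_1+\tfrac12(1-\sigma)K\big)\,d\mathrm{Area}
\]
on the base, enlarged by the collars. By the Gauss--Bonnet theorem, its integral is
\[
a_1R_k+a_2-k\big(2\pi(1-\sigma)-A_0\big),
\]
where $a_1>0$ and $a_2$ do not depend on $k$. For large $k$, choose $R_k$ to make this zero. Then $R_k\to\infty$ and
\begin{equation}\label{E:monotone}
[w]=\sigma\pi c_1(\s_k).
\end{equation}
Also $c_1(\s_k)$ is not torsion for large $k$, since its pairing with $\vartheta$ decreases by $2p$ with each handle.

\begin{lemma}\label{L:closure}
For large $N$, the datum $D(\gamma/p)$ is confining and $Z_k$ converges to it as $k\to\infty$.
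\end{lemma}

\begin{proof}
Apply \eqref{E:weitz} on $Z_k$ with $\chi=1$. We have $K|\beta|^2\geq-e/4$ on $W_k$ by \eqref{E:pot}, and $\int_{Z_k}(f-f_{\mathrm{ref}})\wedge\vartheta=0$. Hence
\[
\|G\|^2\geq\tfrac34\E+\int_Y\tfrac14\mathrm{scal}\,|\Psi|^2-2\int_Yf\wedge\xi+2\int_Y(f-f_0)\wedge\vartheta .
\]
The integrals over $Y$ are negligible, and the data on $Y$ range over a compact family. So \eqref{E:coercive} holds on $Z_k$ and on $\hy$ with a constant $C$ independent of both $k$ and $N$.

Every closed orbit of $v$ has $\int_c\xi\in\{2^N,3^N,p\}$, which exceeds $C$ for large $N$. For fixed $N$, the $Z_k$ are assembled from finitely many isometry types of pieces. Each pointed limit away from $Y$ fibers over a connected non-compact base, which is covered by every leaf of $v^\perp$. So it is a model.

Finally, by Proposition \ref{P:energy}(b), the structures carrying a configuration with $\E\leq3C$ lie in a finite set independent of $N$. By Lemma \ref{L:kernel} and Definition \ref{D:approx}(iii), $\bs$ is the only one of them that glues to $\s_k$, once $N$ is large.
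\end{proof}

\subsection{The Floer homology of the closure}
The class $\eta$ extends to $Z_k$, because $W_k$ is connected and the values $\eta(T_j)$ sum to zero. Choose curves $c,c'$ meeting once in one handle of the base, and let $R=c\times S^1$ and $R'=c'\times S^1$. We choose the extension, still called $\eta$, so that $\eta(R')\neq0$.

We use two known results about a closed 3-manifold $Z$ with a non-torsion \spinc structure $\s$. First, a perturbation with $[w]=\sigma\pi c_1(\s)$ and $\sigma<1$ gives the same monopole Floer homology as an exact perturbation, for any local system \cite[Theorem 31.1.2]{KM}. Second, for the local system of an integral class $\eta$, this group is isomorphic to $\HF^+(Z,\s;\eta)$. The latter is due to Taubes \cite{T10} with Colin--Ghiggini--Honda \cite{CGH3}, and to Kutluhan--Lee--Taubes \cite{KLT}; see \cite[Theorem 1.1]{BS} for this formulation.

\begin{lemma}\label{L:HF}
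For large $N$, and then large $k$,
\[
\HM_*(D(\gamma/p),\bs;\eta)\cong\HF^+(Z_k,\s_k;\eta).
\]
\end{lemma}

\begin{proof}
There are no reducible critical points on $Z_k$. The arguments of \cite[\S\S15--16]{W2} provide admissible perturbations $h_k$ supported in $Y$, which we take to converge to an admissible perturbation on $\hy$. They compute the same homology as the perturbations of \cite{KM}, by the continuation maps that pass through the zero perturbation.

By \eqref{E:monotone}, the energies of two paths on $Z_k$ with the same endpoints differ by a multiple of their index difference, with a factor independent of $k$. Compare with one transplanted path for each pair of critical points. Proposition \ref{P:stable}(b) then bounds the energies of all index one trajectories on $Z_k$, independently of $k$. So Proposition \ref{P:stable} identifies the entire Floer complexes of $Z_k$ and $\hy$. It respects the local systems, since transplanting loops induces the natural map $H_2(Y)\to H_2(Z_k)$. The two cited results finish the proof.
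\end{proof}

\section{Cutting the Closure Open}

\subsection{Decomposition and adjunction}
We recall two theorems of Juh\'asz about a nice decomposing surface $F$ in a balanced sutured manifold. A \spinc structure is \emph{outer} if it has a representative that is nowhere the negative normal of $F$.
\begin{enumerate}[label=(J\arabic*)]
\item The sutured Floer homology of the decomposed manifold is the sum of the groups of the outer structures, compatibly with gluing vector fields \cite[Theorem 1.3]{J1}, \cite[\S4]{J2}.
\item On any structure with non-zero homology, $\langle c_1,[F]\rangle$ is at least its value on the outer structures \cite[Theorem 4.1]{J2}.
\end{enumerate}
Both hold with twisted coefficients. The proof of (J1) identifies the chain complexes disk by disk, through a map of Heegaard surfaces that preserves the weights. For (J2), a twisted group vanishes whenever the untwisted one does, since the rank of a matrix cannot increase on setting $T=1$.

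We regard $c_1(\bs)$ as an element of $H_1(Y;\R)$. Let $\mathcal B\subset H_1(Y;\R)$ be the compact convex set whose support function is the Thurston norm $x$.

\begin{lemma}\label{L:adj}
If $\SFH(Y,\gamma,\bs;\eta)\neq0$, then $c_1(\bs)\in\mathcal B+\sum_j[0,2]\gamma_j$.
\end{lemma}

\begin{proof}
Let $\kappa$ be an integral class with all $\kappa(\gamma_j)>0$, dual to a norm-minimizing surface $F$ with coherently oriented boundary. Along $\partial F$, the rotation defining $\iota_\gamma$ avoids the negative normal of $F$. So outer structures have $\langle c_1(\bs),[F]\rangle=\chi(F)$. Apply (J2) to the components of $F$ with boundary, and the usual adjunction inequality to the closed ones. This gives $\kappa(c_1(\bs))\geq-x(\kappa)$.

Reversing $\gamma_j$ replaces $\iota_\gamma(\bs)$ by $\iota_\gamma(\bs+\gamma_j)$, as the two rotations differ by a half turn on each side; the sign can be read off from a solid torus. So for a dense set of directions $\kappa$, and hence for all,
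\[
\kappa(c_1(\bs))\geq-x(\kappa)+2\sum_j\min(0,\kappa(\gamma_j)).
\]
These inequalities define the stated convex set.
\end{proof}

We also need the following lemma of Ni \cite[Lemma 3.4]{Ni}, in genus one. We recall the proof, since we use it over $\F$ and in one \spinc structure at a time.

\begin{lemma}\label{L:Ni}
Let $J'\subset X$ be a knot with a genus one Seifert surface, and let $Z$ be its zero surgery. Let $\eta$ be a 1-cycle in $X\setminus J'$ having non-zero intersection with an embedded sphere in $X$. For $\mathfrak t\in\mathrm{Spin}^c(X)$, let $\mathfrak t_0$ be the structure on $Z$ that agrees with $\mathfrak t$ on the knot exterior and whose $c_1$ vanishes on the capped surface. Then
\[
\HF^+(Z,\mathfrak t_0;\eta)\cong\widehat{\HFK}(X,J',\mathfrak t,1;\eta).
\]
\end{lemma}

\begin{proof}
The sphere forces $\HF^+(X;\eta)=0$ \cite[Lemma 3.3]{Ni}. Let $C$ be the twisted knot complex. The integer surgery exact sequence and the large surgery formula \cite{OS,OSk} identify the left side with $H(C\{i\geq0\text{ or }j\geq0\})$. The quotient $C\{i\geq0\}$ is acyclic. So this is $H(C\{i<0,\ j\geq0\})$, which is the right side because the genus is one.
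\end{proof}

\subsection{Proof of Proposition \ref{P:rational}}
Fix $N$ and $k$ as in Lemma \ref{L:HF}, and write $Z=Z_k$.

\Step1 Let $X$ be obtained from $Z$ by surgery on $J=c'\times\{pt\}$, with the framing given by $R'$. Let $J'\subset X$ be the dual knot. The torus $R$ meets $J$ once, so it gives a genus one Seifert surface for $J'$, and $Z$ is the zero surgery. The torus $R'$ compresses to a sphere in $X$ on which $\eta$ is non-zero.

Let $M$ be the sutured manifold obtained by cutting $Z\setminus J$ along $R$. By Lemma \ref{L:Ni} and (J1), $\HF^+(Z,\s_k;\eta)$ is the sum of the twisted sutured groups of $M$ over the vector fields that glue to $\s_k$. Here we use that a \spinc structure on $Z$ is determined by its restriction to $Z\setminus J$ and by $\langle c_1,[R]\rangle$. This number is zero both for $\s_k$ and for every glued vector field.

\Step2 Cut the base open along $c$. Then cut it along disjoint arcs joining the two copies of $c$, so that each resulting rectangle contains exactly one of the following: the arc $c'$, a boundary circle, a cone point, or a handle. The preimages of these arcs are product annuli in $M$, with non-separating boundary curves. Apply (J2) to each annulus with both orientations. It shows that every structure with non-zero homology is outer. So by (J1), decomposing along the annuli does not change the homology.

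The pieces are a product sutured manifold, the manifold $(Y,\Gamma_\gamma)$, and auxiliary pieces $P_i$. Each $P_i$ is a solid torus or $S^1$ times a punctured torus, with two regular fibers as sutures. All the boundary vector fields are orthogonal to the fibers. Rotating them to $v$ gives
\begin{equation}\label{E:sum}
\HF^+(Z,\s_k;\eta)\cong\bigoplus\ \SFH(Y,\gamma,\bs';\eta)\otimes\bigotimes_i\SFH(P_i,\text{fiber},\bs_i;\eta).
\end{equation}
The sum is over the tuples with $(\bs'-\bs)+\sum_i(\bs_i-\s_v)=0$ in $H_1(Z;\Z)$.

\Step3 Each $P_i$ fibers over the circle, with fiber a disk or a punctured torus transverse to $v$. Decomposing along this surface gives a product. By (J1) and (J2), the homology of $P_i$ has dimension one where $c_1$ pairs with the surface as $c_1(\s_v)$ does, and vanishes where the pairing is smaller. In the second case, adjunction also forces $c_1$ to vanish on the vertical tori. Hence the homology has dimension one in $\s_v$, and any other structure with non-zero homology is $\s_v$ plus a positive multiple of a closed orbit. For such a structure, $\vartheta(\bs_i-\s_v)\geq2^N$.

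Now consider a non-zero term of \eqref{E:sum}. By Lemma \ref{L:adj},
\[
c_1(\bs')=y+\sum_jt_j\gamma_j,\qquad y\in\mathcal B,\quad t_j\geq0 .
\]
So $\vartheta(\bs'-\bs)$ is bounded below independently of $N$. For large $N$ this forces $\bs_i=\s_v$ for all $i$. Then $\bs'-\bs\in L_N$ by Lemma \ref{L:kernel}, and in particular $\vartheta(\bs'-\bs)=0$.

It follows that $p\sum t_j$ is bounded independently of $N$. Since $\gamma_j/p$ is bounded, $\bs'$ lies in a finite set independent of $N$. Definition \ref{D:approx}(iii) gives $\bs'=\bs$ for large $N$. So \eqref{E:sum} reduces to $\SFH(Y,\gamma,\bs;\eta)$, and Lemma \ref{L:HF} completes the proof. \qed

\section{Proofs of the Main Results}

\subsection{The main theorem and invariance}

\begin{lemma}\label{L:exist}
For a dense open set of $u\in U$, the classes $u_j$ are linearly independent in $H_1(Y;\R)$. Every $u\in U$ has an approximating sequence.
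\end{lemma}

\begin{proof}
The kernel of $H_1(\Sigma;\R)\to H_1(Y;\R)$ is Lagrangian. It is therefore transverse to some sum of lines, one in each $H_1(T_j;\R)$, and hence to a generic such sum. This proves the first claim.

Given $N$, choose an independent tuple $u'$ within $1/N$ of $u$. Choose bases $x_j,y_j$ of $H_1(T_j;\Z)$ with $\vartheta(x_j)=d_j>0$ and $\vartheta(y_j)=0$. Put $d=\prod d_j$ and $p=6^ld$. Let $\gamma_j=(p/d_j)x_j+q_jy_j$, where $q_j\equiv1\pmod{6d}$ is chosen to bring $\gamma_j/p$ nearest to $u_j'$. These classes are primitive, and $\gamma/p\to u'$ as $l\to\infty$. For $l\gg N$, every non-trivial integral combination of them has norm at least $N$ in $H_1(Y;\R)$. Take this tuple as $\gamma^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:inv}]
By Proposition \ref{P:energy}, one constant $C$ serves for all $D(u')$ with $u'$ near $u$. The slopes of $u$ are irrational. So if $u'$ is close enough to $u$, all closed orbits of $D(u')$ have $\int_c\vartheta>C$. A small closed ball around $u$ is thus a confining family of monotone data. For large $N$, Corollary \ref{C:reduce}, Corollary \ref{C:monotone} and Proposition \ref{P:rational} give
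\begin{align*}
\HM_*(\y,\bs)&\cong\HM_*(D(u),\bs;[i\omega])\\
&\cong\HM_*(D(\gamma^N/p_N),\bs;[i\omega])\cong\SFH(Y,\gamma^N,\bs;[i\omega]).
\end{align*}
Corollary \ref{C:inv} follows from the first isomorphism and Corollary \ref{C:monotone}, applied to the same ball.
\end{proof}

\subsection{Knots}

\begin{proof}[Proof of Theorem \ref{T:knot}]
Here $H^2(Y;\R)=0$, and we take $\vartheta(\mathsf m)=1$. Let $C\geq1$ be a constant in \eqref{E:coercive} for $\bs_A$ and the family $D(\mathsf m+\epsilon\mathsf l)$, $|\epsilon|\leq1$. Put $\epsilon_0=1/C$. For $0<|\epsilon|<\epsilon_0$, every closed orbit has $\int_c\vartheta\geq1/|\epsilon|>C$. By Corollary \ref{C:monotone}, the homology is constant on each of the intervals $(0,\epsilon_0)$ and $(-\epsilon_0,0)$.

Apply Proposition \ref{P:rational} to $\gamma=p\,\mathsf m+\mathsf l$ with $p=6^N$. For $\epsilon>0$, it identifies $\HM_*(\y_\epsilon,\bs_A)$ with a summand of the knot Floer homology of the dual knot in $S^3_p(K)$. Conjugation interchanges $\iota_\gamma$ and $\iota_{-\gamma}$, so the symmetric Alexander grading of this summand is
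\[
\frac{\langle c_1(\bs_A),[F]\rangle-p}{2p}=-\frac{2A-1+p}{2p}.
\]
By Hedden's large surgery formula \cite{H}, in the graded form \cite[Theorem 5.8]{HL}, the summand in grading $(2A-1+p)/2p$ is, for large $p$,
\[
H\big(\mathit{CFK}^\infty(K)\{i\leq0,\ j=A\}\big)=\HFK^-(K,A).
\]
The symmetry of knot Floer homology gives the first case. For $\epsilon<0$ the surgery is $S^3_{-p}(K)=-S^3_p(\overline K)$, and reversing the orientation does not change these dimensions.
\end{proof}

\subsection{Infinite generation}
Let $Y(\gamma)$ be the Dehn filling of $Y$ along the $\gamma_j$. If its cores are rationally null-homologous, there is a spectral sequence from $\SFH(Y,\Gamma_\gamma)$ to $2^{n-1}$ copies of $\widehat{\HF}(Y(\gamma))$ \cite{OSl}. It splits over \spinc structures on $Y(\gamma)$, that is, over classes of $\bs$ modulo the $\gamma_j$.

\begin{proof}[Proof of Theorem \ref{T:infinite}]
Since $[\omega]=0$, all $\mu_j$ vanish. The adapted tuple $u$ is a basis of the image $\mathcal I$ of $H_1(\Sigma;\R)$ in $H_1(Y;\R)$. Choose $t_0$ so that all points of $\mathcal B\cap\mathcal I$ have coordinates of absolute value less than $t_0$ in this basis. A relative structure that lifts a spin structure has $c_1\in\mathcal I$. Adding classes from $H_1(\Sigma;\Z)$, we obtain infinitely many $\bs$ with
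\[
c_1(\bs)=\sum_jt_ju_j,\qquad t_j>t_0\ \text{ for all }j .
\]
Fix one of them, and let $\gamma=\gamma^N$ with $N$ large. The same inequalities hold in the basis $\gamma_j/p$, and also $t_j<p$. In this basis, $c_1(\bs+\sum l_j\gamma_j)$ has coordinates $t_j+2pl_j$. By Lemma \ref{L:adj}, the sutured group vanishes unless all of these lie in $(-t_0,2p+t_0)$. That forces every $l_j$ to be zero.

So $\SFH(Y,\gamma,\bs;0)$ is the whole first page of the spectral sequence for one \spinc structure on $Y(\gamma)$. This structure is torsion, because $H_1(Y(\gamma);\R)=H_1(Y;\R)/\mathcal I$. The group $\widehat{\HF}$ is non-zero in every torsion \spinc structure; this follows from \cite[Theorem 10.12]{OS} and Nakayama's lemma. Hence $\HM_*(\y,\bs)\neq0$ by Theorem \ref{T:main}.

For the last claim, choose $u$ independent and with irrational slopes, using Lemma \ref{L:exist}. Take the metric of $D(u)$ and the exact form $w=\chi_1*\vartheta$.
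\end{proof}

\begin{remark}\label{R:eight}
For a knot in $S^3$ and $A\ll0$, the same argument identifies $\HM_*(\y_\epsilon,\bs_A)$ with $\widehat{\HF}(S^3_{p/q}(K),i)\otimes\Lambda$, where $\gamma^N=p\,\mathsf m+q\,\mathsf l$. Changing $A$ by one changes the label $i\in\Z/p$ by $\pm q$. Let $K$ be the figure-eight knot, and assume $\epsilon>0$, as we may by amphichirality. By the rational surgery formula \cite{OSq}, this group has dimension at least three whenever $i$ has a representative in $[0,q)$. That happens at least once among any $\lceil1/\epsilon\rceil+2$ consecutive values of $A$. On the other hand, $\HFK^-(K,A)$ has dimension one for $A\ll0$. So for every fixed irrational $\epsilon$, the two theories differ in infinitely many gradings.
\end{remark}

\end{document}
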